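\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\norm}[2]{\lVert #1\rVert_{\textup{L}^{#2}}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of sharpness]{A short proof that the Martin--O'Bryant autoconvolution inequality is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crmari\'{c}, Kova\v{c}, and Rup\v{c}i\'{c} that the constant $1$ in $\norm{f\ast f}{2}^2\le\norm{f\ast f}{1}\norm{f\ast f}{\infty}$ is optimal for nonnegative $f$. It uses only the integral of $f\ast f$ and elementary upper bounds on its height and on the size of its support.
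\end{abstract}

\maketitle


\section{Introduction}

Given a nonzero nonnegative function $f\in\textup{L}^1(\R)\cap\textup{L}^2(\R)$, write
\[ \mathfrak{R}(f) := \frac{\norm{f\ast f}{2}^2}{\norm{f\ast f}{1}\norm{f\ast f}{\infty}}, \]
and denote the supremum of these numbers by $c$. H\"older's inequality gives $c\le1$. Martin and O'Bryant \cite[Conj.~5.2]{MO} predicted that $c=(\log16)/\pi\approx0.8825$, but Matolcsi and Vinuesa \cite{MV} found a step function with a larger ratio. Computer searches \cite{AE,BL,JJ,GGTW} later raised the lower bound to about $0.96$; a chronology is given in \cite[Table~1]{CKR}. Crmari\'{c}, Kova\v{c}, and Rup\v{c}i\'{c} \cite[Thm.~1]{CKR} recently settled the problem by constructing step functions with $\mathfrak{R}(f)$ arbitrarily close to $1$.

We reprove their theorem in the following slightly stronger form, in which $|\cdot|$ denotes Lebesgue measure.

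\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. There is a nonzero step function $f=\sum_{j=0}^d p_j\1_{[j,j+1)}$, with all $p_j\ge0$, for which
\begin{equation}\label{eq:main}
\mathfrak{R}(f)\ge\frac{\norm{f\ast f}{1}}{|\supp(f\ast f)|\,\norm{f\ast f}{\infty}}>1-\varepsilon.
\end{equation}
\end{theorem}

Thus, the average of $f\ast f$ over its whole support can be almost as large as its maximum. Related earlier results are due to de Dios Pont and Madrid \cite[Thm.~5.1]{DM}, who found the constant $1$ to be optimal without the sign restriction, and to Kova\v{c} and Rogers \cite[\S7.1]{KR}, who constructed autocorrelations of nonnegative functions that are close to indicator functions in $\textup{L}^1$.

Our examples are a minor variant of those in \cite{CKR}. From that paper we take the encoding by polynomials (already used in \cite{MO}), the series $((1-t)(1-zt))^{-1/2}$, and the high powers of two lacunary sums $U$ and $V$ of unequal lengths. The simplification lies in how the examples are verified. In \cite{CKR} the $\textup{L}^2$ norm is bounded from below by locating plateaus of $f\ast f$. This takes a family of auxiliary polynomials with an exact convolution identity, a description of the resulting blocks of coefficients, a count of the highest blocks, and a proof that they carry most of the mass. Passing to the middle term of \eqref{eq:main} removes the need for these steps, since no value of $f\ast f$ has to be computed or bounded from below. What remains is to bound a multinomial coefficient by a factorial and to count the monomials of a given degree.

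Section~\ref{sec:proof} contains the whole proof, which relies on no result of \cite{CKR}. Section~\ref{sec:family} records a concrete choice of the parameters.


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The first inequality in \eqref{eq:main} is the Cauchy--Schwarz inequality
\[ \norm{f\ast f}{1}^2\le|\supp(f\ast f)|\,\norm{f\ast f}{2}^2, \]
familiar from additive combinatorics as the lower bound on the energy of a set in terms of the size of its sumset. We turn to the second one.

For a polynomial $P$ with nonnegative coefficients, in any number of variables, let $P(1)$ be the sum of its coefficients, $M(P)$ the largest coefficient, and $N(P)$ the number of nonzero coefficients. Associate with $f$ the polynomial $F(z)=\sum_j p_jz^j$, and write $F^2=\sum_j a_jz^j$. The function $f\ast f$ is linear between consecutive integers and equals $a_j$ at $j+1$. Hence it has integral $F(1)^2$ and maximum $M(F^2)$, and its support is the union of those intervals $[j,j+1]$ for which $a_{j-1}+a_j>0$. The middle term of \eqref{eq:main} is therefore
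\[ Q(F):=\frac{F(1)^2}{M(F^2)\,N\bigl((1+z)F^2\bigr)}. \]
We may let $F$ depend on further variables $w_1,w_2,\ldots$ besides $z$. Indeed, for an integer $D>2\deg F+1$, Kronecker's substitution $w_j=z^{D^j}$ merges no two monomials of $F^2$ or of $(1+z)F^2$, so it preserves $Q(F)$. It thus suffices to find such an $F$, with nonnegative coefficients, for which $Q(F)>1-\varepsilon$.

Take positive integers $K$, $n\ge2K$, and $r>b$, and put $q=b/r$. Let $S(t)$ be the Taylor polynomial of degree $K$ of $(1-t)^{-1/2}$ at $0$, and define
\[ U:=x_1+\cdots+x_r,\quad V:=y_1+\cdots+y_b,\quad
F:=(UV)^n\,S\Bigl(\frac{V}{U}\Bigr)\,S\Bigl(\frac{zV}{U}\Bigr). \]
The series $(1-t)^{-1/2}$ has positive coefficients and its square is $1+t+t^2+\cdots$. Consequently $F$ is a polynomial with nonnegative coefficients, and the coefficients of $S^2$ lie in $[0,1]$. Collecting the powers of $V/U$ gives
\begin{equation}\label{eq:square}
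F^2=\sum_{s=0}^{4K}U^{2n-s}V^{2n+s}B_s(z),
\end{equation}
where $B_s$ has degree at most $s$. Each coefficient of $B_s$ is a product of two coefficients of $S^2$, so it also lies in $[0,1]$.

We now read off the three quantities in $Q(F)$. Setting all variables equal to $1$, we get
\begin{equation}\label{eq:mass}
F(1)^2=(rb)^{2n}S(q)^4.
\end{equation}
Next, the coefficients of $U^k$ and $V^k$ are multinomial coefficients, which do not exceed $k!$. The three factors of a summand in \eqref{eq:square} involve disjoint sets of variables, and different summands have different degrees in $y_1,\ldots,y_b$. Since $A_s:=(2n-s)!\,(2n+s)!$ increases with $s$, it follows that
\begin{equation}\label{eq:height}
M(F^2)\le A_{4K}.
\end{equation}
Finally, $(1+z)B_s(z)$ has at most $s+2$ terms, while
\[ N(U^k)=\binom{r+k-1}{k}\le\frac{(r+k)^k}{k!}\le e^{k^2/r}\,\frac{r^k}{k!}, \]
and the same holds for $V^k$ with $b$ in place of $r$. Therefore
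\begin{equation}\label{eq:support}
N\bigl((1+z)F^2\bigr)\le e^{(4n)^2/b}\sum_{s=0}^{4K}(s+2)\frac{(rb)^{2n}q^s}{A_s}
\le e^{16n^2/b}\,\frac{(rb)^{2n}}{A_0}\,\frac{2-q}{(1-q)^2}.
\end{equation}

Together, \eqref{eq:mass}--\eqref{eq:support} give
\begin{equation}\label{eq:lower}
Q(F)\ge\frac{1}{2-q}\cdot\bigl(\sqrt{1-q}\,S(q)\bigr)^4\cdot\frac{A_0}{A_{4K}}\cdot e^{-16n^2/b}.
\end{equation}
The four factors can be brought as close to $1$ as we please, one after another. For the first, fix a rational $q<1$ near $1$. For the second, take $K$ large. The third equals $\prod_{j=1}^{4K}\bigl(1-\frac{4K}{2n+j}\bigr)$, so we then take $n$ large. For the fourth, take $b$ and $r$ large with $b/r=q$. The proof is complete.
\hfill$\square$

\begin{remark}
The roles of $U$ and $V$ can be described as follows. The series $1/((1-t)(1-zt))$ has only the coefficients $0$ and $1$, with long runs of ones in the direction of $z$, and its square root has nonnegative coefficients. Truncating the square root spoils this pattern only at high powers of $t$. Replacing $t^s$ by $U^{2n-s}V^{2n+s}$ damps the mass of the $s$th term by $q^s$ while hardly affecting the relative heights of the terms, so the spoiled part becomes negligible.
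\end{remark}

\begin{remark}
The second inequality in \eqref{eq:main} can also be achieved for the $\ell$-fold convolution $f^{\ast\ell}$, for any fixed $\ell\ge2$. The function $\1_{[0,1)}^{\ast\ell}$ is supported on $[0,\ell]$ and its integer translates add up to $1$, so
\[ \frac{\norm{f^{\ast\ell}}{1}}{|\supp f^{\ast\ell}|\,\norm{f^{\ast\ell}}{\infty}}
\ge\frac{F(1)^\ell}{M(F^\ell)\,N\bigl((1+z+\cdots+z^{\ell-1})F^\ell\bigr)}. \]
Define $F$ as before, now with $S$ the Taylor polynomial of $(1-t)^{-1/\ell}$, and take $D\ge\ell(\deg F+1)$. The same three estimates, with $2n$, $4K$, and $s+2$ replaced by $\ell n$, $2\ell K$, and $s+\ell$, bound the right-hand side from below by
\[ \frac{1}{q+\ell(1-q)}\cdot(1-q)^2S(q)^{2\ell}\cdot\prod_{j=1}^{2\ell K}\Bigl(1-\frac{2\ell K}{\ell n+j}\Bigr)\cdot e^{-4\ell^2n^2/b}. \]
This approaches $1$ when the parameters are chosen in the same order.
\end{remark}


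\section{An explicit choice of parameters}
\label{sec:family}

Given an integer $m\ge2$, let $f_m$ be the step function obtained from
\[ K=\lceil m\log(4m)\rceil,\quad n=8mK^2,\quad r=32mn^2,\quad b=32(m-1)n^2, \]
and $D=4n+2K+2$. Here $q=1-1/m$, and we claim that every factor in \eqref{eq:lower} is at least $1-1/m$. This is clear for the first factor, and for the last one it follows from $16n^2/b=1/(2m-2)\le1/m$. The Taylor coefficients $4^{-i}\binom{2i}{i}$ of $(1-t)^{-1/2}$ decrease with $i$, so
\[ \frac{1}{\sqrt{1-q}}-S(q)\le\frac{q^K}{\sqrt{1-q}},\qquad\text{where}\quad q^K\le e^{-K/m}\le\frac1{4m}. \]
Bernoulli's inequality now handles the two remaining factors:
\[ \bigl(\sqrt{1-q}\,S(q)\bigr)^4\ge\Bigl(1-\frac1{4m}\Bigr)^4\ge1-\frac1m,\qquad
\frac{A_0}{A_{4K}}\ge\Bigl(1-\frac{2K}{n}\Bigr)^{4K}\ge1-\frac1m. \]
We conclude that
\[ \mathfrak{R}(f_m)\ge\Bigl(1-\frac1m\Bigr)^4. \]
For instance, $\mathfrak{R}(f_{400})>0.99$. The polynomial $F$ has degree $K$ in $z$ and is homogeneous of degree $2n$ in the other $r+b$ variables, so $f_m$ has at most $(K+1)(r+b)^{2n}=\exp(O(m^3\log^3m))$ nonzero steps.


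\section*{Declaration of AI usage}
This note was produced by the AI system Claude, starting from the paper \cite{CKR}. The proof given here has not been checked in a proof assistant.


\begin{thebibliography}{9}

\bibitem{BL}
C. Boyer and Z. K. Li, \emph{An improved example for an autoconvolution inequality}, 2025, arXiv:2506.16750.

\bibitem{CKR}
T. Crmari\'{c}, V. Kova\v{c}, and J. Rup\v{c}i\'{c}, \emph{Sharpness of the Martin--O'Bryant autoconvolution inequality}, 2026, arXiv:2611.12685.

\bibitem{DM}
J. de Dios Pont and J. Madrid, \emph{On classical inequalities for autocorrelations and autoconvolutions}, 2021, arXiv:2106.13873.

\bibitem{GGTW}
B. Georgiev, J. G\'{o}mez-Serrano, T. Tao, and A. Z. Wagner, \emph{Mathematical exploration and discovery at scale}, 2025, arXiv:2511.02864.

\bibitem{JJ}
A. Jaech and A. Joseph, \emph{Further improvements to the lower bound for an autoconvolution inequality}, 2025, arXiv:2508.02803.

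\bibitem{KR}
V. Kova\v{c} and K. M. Rogers, \emph{Estimates for $L^p$ variants of Gowers norms}, 2026, arXiv:2609.08916.

\bibitem{MO}
G. Martin and K. O'Bryant, \emph{The supremum of autoconvolutions, with applications to additive number theory}, Illinois J. Math. \textbf{53} (2009), no.~1, 219--235.

\bibitem{MV}
M. Matolcsi and C. Vinuesa, \emph{Improved bounds on the supremum of autoconvolutions}, J. Math. Anal. Appl. \textbf{372} (2010), no.~2, 439--447.

\bibitem{AE}
A. Novikov et al., \emph{AlphaEvolve: A coding agent for scientific and algorithmic discovery}, 2025, arXiv:2506.13131.

\end{thebibliography}

\end{document}
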